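\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{Exact dispersion of the number of droplets in diffusion and
free molecular regimes of metastable phase decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total number of droplets formed in the decay of a metastable phase
is studied without the two cycle or monodisperse approximation. The
mass of a droplet grows as the power $\alpha\ge1$ of its age. The limit
$\psi_\alpha$ of the relative dispersion and the leading shift of the
mean value are found exactly, with error estimates, and the Gaussian
limit is proved. A balance identity gives elementary bounds on
$\psi_\alpha$. They are $0.4429<\psi_{3/2}<0.45$ in the diffusion
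regime and $0.6333<\psi_3<0.6429$ in the free molecular regime. The
same limit holds with explicit diffusion profiles around the droplets,
uniformly in the size of the system, when the number of droplets in a
diffusion volume is large. Thus growing volumes of interaction do not
restore the Poisson dispersion.
\end{abstract}

Our purpose is to replace the approximate calculation of dispersion
given by Kurasov \cite{source} by an exact one. We keep his physical
assumptions:
\begin{itemize}
\item Embryos appear at random, at a rate which falls exponentially
with the quantity of consumed vapor.
\item A droplet of age $t$ has consumed a quantity proportional to
$t^\alpha$. Here $\alpha=3/2$ in the diffusion regime and $\alpha=3$
in the free molecular regime.
\end{itemize}
Let $N$ be the total number of droplets. We seek the relative
dispersion $\Var N/\E N$ and the deviation of $\E N$ from the theory
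based on averaged characteristics (TAC) \cite{TAC}.

The earlier calculations divide the nucleation period into cycles, and
their errors are not controlled. For $\alpha=3$ the two cycle model of
Grinin, Kuni, Karachentsev and Sveshnikov \cite{Koll} gives the
relative dispersion $0.67$ (as quoted in \cite{source}). Its
modifications \cite{source,effects} give several values between $0.61$
and $0.69$. For $\alpha=3/2$ the final result of \cite{source} is
$0.49$, against $0.44$ in the simulation reported there. A later
monodisperse model with two adjusted parameters gives $0.448$, and the
simulated value is quoted there as $0.45$ \cite{mono}. The estimates of
the shift of the mean \cite{source,mean} disagree even in sign. For
growing volumes of interaction, \cite{source} argues that the relative
dispersion is close to $1$.

Mathematically, the births form a nonlinear Hawkes process with
inhibition. Gaussian limits of such processes on a bounded time
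interval are due to Gao and Zhu \cite{GZ} and Heesen and Stannat
\cite{HS}, and in a spatial setting to Chevallier and Ost \cite{CO}.
For homogeneous consumption, formula (\ref{psi}) below is what their
linear equation suggests at infinite time. Those theorems do not cover
infinite time, where our kernel is unbounded, or unbounded volume. They
also give neither the shift of the mean nor the size of the dispersion.
Large volume limit theorems are known for the different model with
sharp exclusion zones \cite{CQ,PY,TY}.

The paper is arranged as follows.
\begin{itemize}
\item Section 1 gives the dispersion and the shift of the mean
(Theorem \ref{t1}).
\item Section 2 bounds the dispersion in closed form (Theorem
\ref{t2}).
\item Section 3 treats growing volumes of interaction and completes the
proof of Theorem \ref{t1}.
\item The Appendix estimates the shift of the mean, in particular for
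the free molecular regime (Theorem \ref{t3}).
\end{itemize}
No simulation or numerical integration is used.

\section{Calculation of dispersion and mean value}

\subsection{The model and the result}

Fix $\alpha\ge1$. Put $K(t)=(\alpha+1)t^\alpha$ for $t>0$, and
$K=K'=0$ for $t\le0$. The system occupies a three-dimensional torus
$\Lambda$ of volume $V\ge1$. Droplets are born at points $(x_i,t_i)$
with conditional intensity $ne^{-G(x,t)}$, where $n\ge1$ and
\begin{equation}\label{model}
G(x,t)=\frac1n\sum_{t_i<t}\kappa(x-x_i,t-t_i),\qquad
\kappa(x,t)=\int_0^tK'(t-u)p_u(x)\,du .
\end{equation}
Two cases are treated together.
\begin{itemize}
\item[(H)] Homogeneous consumption: $V=1$ and $p_u\equiv1$, so that
$\kappa=K$. This is the model calculated and simulated in
\cite{source}. The parameter $n$ is proportional to the physical
volume.
\item[(S)] Spatial profiles: $p_u$ is the heat kernel on $\Lambda$.
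Then $\partial_tG=\Delta G+n^{-1}\sum_iK'(t-t_i)\delta_{x_i}$, so every
droplet is a point sink of vapor. The unit of length is the diffusion
length of the nucleation period, and $n$ is of the order of the number
of droplets in one diffusion volume.
\end{itemize}
In both cases $\int_\Lambda\kappa(x,t)\,dx=K(t)$.

We construct the process by the usual thinning \cite{BM}. Take a
Poisson set $\Pi$ of intensity $n$ in
$\Lambda\times(0,\infty)\times(0,1)$. Examine its points $(x,t,\omega)$
in order of time and accept those with $\omega<e^{-G(x,t)}$. Let
$\mathcal N$ be the counting measure of the accepted points and $N$ its
total mass. Let $M=\mathcal N-ne^{-G}dx\,dt$ be the associated
martingale measure.

The equations of TAC are
\begin{equation}\label{tac}
g(t)=\int_0^tK(t-s)f(s)\,ds,\qquad f=e^{-g},\qquad
A=\int_0^\infty f\,dt ,
\end{equation}
and they predict $nVA$ droplets. Since $g\le t^{\alpha+1}$, we have
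$g(t)\ge e^{-1}K(t-1)$, so $f$ decays at least exponentially. The
derivative $g'(t)=\int_0^tK'(t-s)f(s)\,ds$ is positive and increasing.

Define $h$ by the backward equation
\begin{equation}\label{h}
h(s)=1-\int_s^\infty K(t-s)f(t)h(t)\,dt .
\end{equation}
The integral operator $T$ in (\ref{h}) satisfies
$\|T^j\|\le(\int Kf)^j/j!$ in the supremum norm. Hence
$h=\sum_{j\ge0}(-T)^j1$ is the unique bounded solution, and
$h(\infty)=1$. The value $h(s)$ is the linear response of the final
number to one extra droplet born at time $s$. The coefficients $a_i$ of
the two cycle model \cite{source} are a truncated form of $1-T1$. Put
\begin{equation}\label{psi}
\psi_\alpha=\frac1A\int_0^\infty fh^2\,dt .
\end{equation}
Let $\star$ denote convolution on $\Lambda$, and $|\cdot|_j$ the norm
of $L^j(\Lambda)$. Define
\begin{gather}
R(\cdot,t,s)=\kappa(\cdot,t-s)
-\int_s^tf(u)\,\kappa(\cdot,t-u)\star R(\cdot,u,s)\,du,\label{R}\\
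v(t)=\int_0^tf(s)\,|R(\cdot,t,s)|_2^2\,ds,\qquad
b=\frac12\int_0^\infty fhv\,dt.\label{b}
\end{gather}

\begin{theorem}\label{t1}
Let $\delta=1/2$ in case (H), and fix any $\delta\in(0,1/4)$ in case
(S). Uniformly in $V\ge1$,
\[
\frac{\Var N}{\E N}=\psi_\alpha+O(n^{-\delta}),\qquad
\E N=nVA+V\big(b+O(n^{-\delta})\big).
\]
The coefficient $b$ is bounded uniformly in $V$. As $n\to\infty$, with
any dependence of $V$ on $n$, the variable $(N-\E N)/\sqrt{nVA}$
converges in distribution to a centered Gaussian variable of variance
$\psi_\alpha$.
\end{theorem}

In the proof, $c$ and $C$ are positive constants depending only on
$\alpha$ and $\delta$. We write $P(t)$ for a bound of the form
$C(1+t)^C$ and $w(t)$ for a bound of the form $Ce^{-c\sqrt t}$. All of
these may change from line to line. We put $\|X\|_q=(\E|X|^q)^{1/q}$.
By translation invariance the law of $G(x,t)$ does not depend on $x$.

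Take $q=4$ in case (H). In case (S) take $q\in(2,3)$ with
$(q-2)/4>\delta$. In both cases
\begin{equation}\label{heat}
p_u\star p_{u'}=p_{u+u'},\qquad p_u\le C(1+u^{-3/2}),\qquad
p_u\le(u'/u)^{3/2}p_{u'}\quad(u\le u').
\end{equation}
For (S) this follows by summing the Gaussian kernel over periods. Thus
$|p_u|_j\le C(1+u^{-\frac32(1-1/j)})$, which is integrable at $u=0$ for
$j<3$. Consequently, in both cases,
\begin{equation}\label{kap}
|\kappa(\cdot,t)|_j\le P(t),\qquad 1\le j\le q .
\end{equation}

\subsection{The end of the nucleation period}

We first show that nucleation is very unlikely to survive at a given
point for a long time.

\begin{lemma}\label{l1}
There are $c_0>0$ and $t_0$, depending only on $\alpha$, such that for
$t\ge t_0$ the event $B=\{G(x,t)<c_0\sqrt t\}$ has probability at most
$e^{-cn\sqrt t}$.
\end{lemma}

\begin{proof}
Let $t\ge16$ and $\tau=\sqrt t\le t/4$. Put
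\[
Y=\frac1n\sum_{t_i\le\tau}p_{t/2}(x-x_i),\qquad
\tilde Y=\int_0^\tau\!\!\int_\Lambda p_{t/2}(x-y)e^{-G(y,s)}\,dy\,ds .
\]
For $t_i\le\tau$, keep only $u\ge t/2$ in the definition of $\kappa$.
By (\ref{heat}), $\kappa(\cdot,t-t_i)\ge cK(t/4)p_{t/2}$, and so
\begin{equation}\label{GY}
G(x,t)\ge ct^\alpha Y .
\end{equation}
For $s\le\tau$, again by (\ref{heat}),
\[
(p_{t/4}\star G(\cdot,s))(x)
=\frac1n\sum_{t_i<s}\int_0^{s-t_i}\!K'(s-t_i-u)\,p_{t/4+u}(x-x_i)\,du
\le C\tau^\alpha Y .
\]
Since $p_{t/2}\ge cp_{t/4}$, Jensen's inequality gives
$\tilde Y\ge c\tau\exp(-C\tau^\alpha Y)$. Hence $\tilde Y\ge c\tau$ on
the event $Y\le\tau^{-\alpha}$.

For $\phi(y,s)=p_{t/2}(x-y)1_{s\le\tau}$, the exponential
supermartingale of the point process gives
\[
\E\exp\Big(-\int\phi\,d\mathcal N
+n\iint(1-e^{-\phi})e^{-G}\Big)\le1 .
\]
Here $\phi\le C$, so $1-e^{-\phi}\ge c\phi$ and
$\E e^{-nY+cn\tilde Y}\le1$. Therefore
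$\Prob(Y\le\tau^{-\alpha})\le e^{n-cn\tau}$, which has the required
form for large $t$. If $Y>\tau^{-\alpha}$, then (\ref{GY}) gives
$G(x,t)\ge ct^{\alpha/2}\ge c\sqrt t$.
\end{proof}

Put $B=\emptyset$ for $t<t_0$. Then for all $t$
\begin{equation}\label{good}
\Prob(B)\le n^{-4}w(t),\qquad
\max(f,e^{-G})\le w(t)\ \text{ outside }B .
\end{equation}
In particular $\E N=n\iint\E e^{-G}$ is finite.

\subsection{Exact decomposition of the number of droplets}

Put
\[
\xi=G-g,\qquad \rho=e^{-G}-f+f\xi=f\,(e^{-\xi}-1+\xi)\ge0 .
\]
The finite signed measure $\sigma(dt)=\mathcal N(\Lambda,dt)-nVf\,dt$
satisfies
\begin{gather*}
n\int_\Lambda\xi\,dx=\int K(t-s)\,\sigma(ds),\\
\sigma(dt)+nf\Big(\int_\Lambda\xi\,dx\Big)dt
=M(\Lambda,dt)+n\Big(\int_\Lambda\rho\,dx\Big)dt .
\end{gather*}
Multiply the second relation by $h$ and integrate. By the first
relation and (\ref{h}), the left side becomes
$\int h\,d\sigma+\int(1-h)\,d\sigma=N-nVA$. Thus
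\begin{equation}\label{dec}
N=nVA+S+Q,\qquad S=\int h\,dM,\qquad Q=n\iint h\rho\,dx\,dt .
\end{equation}
No linearization has been made in (\ref{dec}). We now estimate the
nonlinear term.

\begin{lemma}\label{l2}
At every point $(x,t)$,
\begin{gather*}
\|\xi\|_q\le n^{-1/2}P(t),\qquad
\|e^{-G}-f\|_q\le n^{-1/2}w(t),\\
\|\rho\|_2\le n^{-q/4}w(t),\qquad
\E\big|\rho-\tfrac12f\xi^2\big|\le n^{-1-\delta}w(t).
\end{gather*}
\end{lemma}

\begin{proof}
With $*$ denoting convolution in space and time,
\begin{equation}\label{xi}
\xi=n^{-1}\kappa*M+\kappa*(e^{-G}-f).
\end{equation}
The intensity is at most $n$. Hence Kunita's inequality
\cite[Theorem 4.4.23]{App} gives, for deterministic $\phi$,
\[
\E\Big|\int\phi\,dM\Big|^q\le
C\Big(n\iint\phi^2\Big)^{q/2}+Cn\iint|\phi|^q .
\]
By (\ref{kap}), the first term of (\ref{xi}) has norm at most
$n^{-1/2}P(t)$. In particular $m(t)=\|\xi(x,t)\|_q$ is locally bounded.
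By (\ref{good}), $|e^{-G}-f|\le w|\xi|+1_B$. Minkowski's inequality now
gives
\[
m(t)\le P(t)\Big(n^{-1/2}+\int_0^tw(s)m(s)\,ds\Big).
\]
Since $wP$ is integrable, Gronwall's lemma proves the first estimate,
and the second follows.

Outside $B$, Taylor's formula gives
\begin{gather*}
\rho\le w\min(|\xi|,\xi^2)\le w|\xi|^{q/2},\\
|\rho-\tfrac12f\xi^2|\le w\min(\xi^2,|\xi|^3)\le w|\xi|^{\min(q,3)} .
\end{gather*}
On $B$ both $|\xi|$ and $\rho$ are at most $P(t)$. The last two
estimates follow from the first, from (\ref{good}), and from
$\min(q,3)/2\ge1+\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\emph{Mean value.} Gronwall's lemma applied to (\ref{R}) gives
$|R|_1+|R|_2\le P(t)$, so $b$ is uniformly bounded. Equation (\ref{xi})
reads $\xi+\kappa*(f\xi)=\kappa*(n^{-1}M+\rho)$. Iterating it, we get
\[
\xi(x,t)=\int_0^t\!\!\int_\Lambda R(x-y,t,s)
\big(n^{-1}M(dy,ds)+\rho(y,s)\,dy\,ds\big).
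\]
The martingale part has second moment
\[
n^{-1}\int_0^t|R(\cdot,t,s)|_2^2\;\E e^{-G(x,s)}\,ds
=n^{-1}\big(v(t)+O(n^{-1/2}P(t))\big).
\]
The other part has $L^2$ norm at most $n^{-q/4}P(t)$. Hence
$n\E\xi^2=v+O(n^{-\delta}P)$, and Lemma \ref{l2} gives
$n\E\rho=\frac12fv+O(n^{-\delta}w)$. Taking expectations in (\ref{dec})
proves the formula for $\E N$.

\emph{Dispersion.} The predictable variation of $S$ is
$n\iint h^2e^{-G}$. By Lemma \ref{l2}, for every $t\le\infty$,
\begin{equation}\label{br}
\E\Big|\frac1V\int_0^t\!\!\int_\Lambda h^2e^{-G}-\int_0^tfh^2\Big|
\le Cn^{-1/2}.
\end{equation}
So $\Var S=nV(A\psi_\alpha+O(n^{-1/2}))$. We also have
\begin{equation}\label{VQ}
\Var Q\le CVn^{1-2\delta}.
\end{equation}
In case (H) this follows from $\|Q\|_2\le n\int|h|\,\|\rho\|_2\,dt\le
C$. In case (S) it is proved in Section 3. The Cauchy--Schwarz
inequality then gives $\Var N=nV(A\psi_\alpha+O(n^{-\delta}))$.

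\emph{Gaussian limit.} A martingale whose jumps tend uniformly to zero,
and whose predictable variation converges in probability to a
continuous deterministic function, has a Gaussian limit \cite{Reb}. By
(\ref{br}) this applies to $(nV)^{-1/2}\int_0^th\,dM$. The remaining
integral over $(t,\infty)$ has variance at most $\int_t^\infty w$,
uniformly in $n$ and $V$, so the conclusion extends to $t=\infty$. By
(\ref{VQ}), $Q-\E Q$ is negligible on this scale. \qed

\section{Calculation of the constant $\psi_\alpha$}

Equations (\ref{tac}) and (\ref{h}) need not be solved to estimate
$\psi_\alpha$.

\begin{theorem}\label{t2}
For every $\alpha\ge1$,
\[
\frac{\alpha-1}{\alpha+1}+\frac1{(\alpha+1)(2-2^{-\alpha})}
\ \le\ \psi_\alpha\ \le\
\frac{2\alpha^2}{(\alpha+1)(2\alpha+1)} .
\]
In particular $\psi_1=1/3$. The upper bound is strict for $\alpha>1$.
\end{theorem}

\subsection{The balance identity}

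Write $\mu=fh$ and $k=1-h$. Then
\begin{equation}\label{k}
k(s)=\int_s^\infty K(t-s)\mu(t)\,dt,\qquad
h'(s)=\int_s^\infty K'(t-s)\mu(t)\,dt .
\end{equation}

\begin{lemma}\label{l3}
For all $s\ge0$,
\begin{equation}\label{bal}
\mu(s)=\int_0^sdr\,f(r)\int_s^\infty dt\,K'(t-r)\mu(t).
\end{equation}
The function $h$ is increasing and concave, with $h(0)=0$ and $0<h<1$
on $(0,\infty)$. The function $\ln\mu$ is concave. Moreover
\begin{equation}\label{sum}
\int_0^\infty fk\,dt=\frac A{\alpha+1}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of the right side of (\ref{bal}) is $fh'-g'\mu=\mu'$,
and both sides vanish at infinity. This proves (\ref{bal}), and hence
$h(0)=0$.

Suppose that $h$ has a positive zero, and let $s$ be the largest one.
Then $\mu>0$ on $(s,\infty)$, so the right side of (\ref{bal}) is
positive, a contradiction. Thus $h>0$ on $(0,\infty)$. By (\ref{k}),
$k>0$ and $h'>0$. Also $h'$ is nonincreasing, because $K'$ is
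nondecreasing. So $\ln\mu=\ln h-g$ is concave.

Finally, integrate (\ref{bal}) over $s$ and use $aK'(a)=\alpha K(a)$.
This gives $\int fh=\alpha\int fk$, which is (\ref{sum}).
\end{proof}

The equality $h(0)=0$ expresses the observation of \cite{source} that
the system simply waits for its first droplet. The positivity of $h$
also fixes the sign of the shift. We have $\rho\ge0$, and $\rho>0$
before the first birth. So (\ref{dec}) gives
\begin{equation}\label{sign}
\E N>nVA\qquad\text{for all }n\ge1,\ V\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{t2}}

By (\ref{sum}),
\begin{equation}\label{psik}
\psi_\alpha=\frac{\alpha-1}{\alpha+1}+\frac1A\int fk^2 .
\end{equation}
Multiply (\ref{bal}) by $k(s)$ and integrate. This gives
\begin{equation}\label{W}
\begin{gathered}
\int fk(1-k)=\int fW,\\
W(r)=\int_0^\infty K'(a)\mu(r+a)\int_0^ak(r+u)\,du\,da .
\end{gathered}
\end{equation}
We shall prove that, for every $r$,
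\begin{equation}\label{WW}
\frac\alpha{\alpha+1}\,k(r)^2\le W(r)\le(1-2^{-\alpha})\,k(r)^2 .
\end{equation}

Let $X,X'$ be independent, with density $K(a)\mu(r+a)/k(r)$ on $a>0$.
Substitution of (\ref{k}) in (\ref{W}) gives
\[
\frac{W(r)}{k(r)^2}=\frac\alpha{\alpha+1}\,
\E\,\frac{(X')^{\alpha+1}-(X'-X)_+^{\alpha+1}}{X\,(X')^{\alpha}} .
\]
Symmetrize in $X,X'$ and put $\eta=\min(X,X')/\max(X,X')$. Then
\begin{equation}\label{Th}
\frac{W(r)}{k(r)^2}=\frac\alpha{\alpha+1}\,\E\,\Theta(\eta),\qquad
\Theta(y)=\frac12\Big(y+\frac{1-(1-y)^{\alpha+1}}y\Big).
\end{equation}
The last fraction equals $(\alpha+1)\int_0^1(1-yu)^\alpha du$. So
$\Theta$ is convex on $(0,1]$, and strictly convex if $\alpha>1$. Also
$\Theta(1)=1$ and $\Theta'(1)=0$. Hence $\Theta$ is nonincreasing and
$\Theta\ge1$. This proves the left inequality in (\ref{WW}), which is
strict for $\alpha>1$.

For the right inequality we use the star ordering of reliability theory
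\cite{BP}, and include the argument. Let $Z$ have density proportional
to $z^\alpha e^{-z}$. Write $X=\chi(Z)$, with $\chi$ the increasing
quantile map. We claim that $\chi(z)/z$ is nonincreasing.

Fix $\lambda>0$. The logarithm of the ratio of the densities of $X$ and
$\lambda Z$ is $\ln\mu(r+a)+a/\lambda+\mathrm{const}$. It is concave,
so the set where it is positive is an interval. The function
\[
d(a)=\Prob(X\le a)-\Prob(\lambda Z\le a)
\]
increases on that interval, is nonincreasing elsewhere, and vanishes at
$0$ and $\infty$. Thus $d(a_1)>0$ implies $d(a_2)\ge0$ for all
$a_2>a_1$. Equivalently, $\chi(z_1)<\lambda z_1$ implies
$\chi(z_2)\le\lambda z_2$ for all $z_2>z_1$. Since $\lambda$ is
arbitrary, the claim follows.

Taking $X'=\chi(Z')$ with an independent copy $Z'$, we get
$\eta\ge\min(Z,Z')/\max(Z,Z')$. Therefore (\ref{Th}) can only increase
when $\mu(r+a)$ is replaced by $e^{-a}$. After this replacement,
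(\ref{k}) gives $k(r+u)=k(r)e^{-u}$, and (\ref{W}) gives
\[
\frac{W(r)}{k(r)^2}
=\frac{\int_0^\infty K'(a)e^{-a}(1-e^{-a})\,da}
{\int_0^\infty K(a)e^{-a}\,da}=1-2^{-\alpha}.
\]
This proves (\ref{WW}). Together with (\ref{sum}) and (\ref{W}) it
yields
\[
\frac1{(\alpha+1)(2-2^{-\alpha})}\le\frac1A\int fk^2
\le\frac1{2\alpha+1}.
\]
Insertion in (\ref{psik}) completes the proof. \qed

\subsection{The two regimes of growth}

In the diffusion regime Theorem \ref{t2} gives
\[
0.4429<\frac15+\frac8{5(8-\sqrt2)}\le\psi_{3/2}<\frac9{20}=0.45 .
\]
In the free molecular regime it gives
\[
0.6333<\frac{19}{30}\le\psi_3<\frac9{14}<0.6429 .
\]
In each case the midpoint has a proved relative error below one
percent. The intervals agree, to the two digits quoted, with the
simulated values $0.44$, $0.45$ and $0.64$ of \cite{source,mono}. They
exclude the value $0.49$ for the diffusion regime, and the values
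$0.62$, $0.65$, $0.66$, $0.67$ and $0.69$ for the free molecular one.
They contain the heuristic values $0.448$ of \cite{mono} and $0.641$ of
\cite{source}.

\section{Growing volumes of interaction}

It remains to prove (\ref{VQ}) in case (S). The system does not split
into independent cells, since the profiles overlap and spread without
limit. We show instead that correlations spread at a bounded speed.
This is in the spirit of the stabilization method \cite{PY}. Below,
$|x-y|$ is the distance on the torus.

Fix $x$ and $\ell>0$. Let $\hat G$ be constructed in the same way as
$G$, but only from the points of $\Pi$ lying over the ball
$|y-x|<\ell$. Put $d(y,t)=\E|G-\hat G|(y,t)$, which is at most
$2t^{\alpha+1}$. Inside the ball, a point of $\Pi$ is accepted by
exactly one of the two processes with conditional probability at most
$|G-\hat G|$. Hence
\[
d\le\kappa*\big(d+1_{|y-x|\ge\ell}\big).
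\]
The Gaussian tail of the heat kernel gives
$\int_\Lambda\kappa(y,t)e^{|y|}dy\le Ce^{Ct}$. Therefore
$m(t)=\sup_yd(y,t)e^{\ell-|y-x|}$ satisfies
\[
m(t)\le C\int_0^te^{C(t-s)}\big(m(s)+1\big)\,ds .
\]
By Gronwall's lemma, $d(x,t)\le Ce^{Ct-\ell}$.

Both $G$ and $\hat G$ are bounded by the field (\ref{model}) of all
points of $\Pi$. By Kunita's inequality that field has $L^q$ norm at
most $P(t)$. Interpolation between $L^1$ and $L^q$ gives
\[
\|G(x,t)-\hat G(x,t)\|_2\le Ce^{Ct-c\ell}.
\]
As a function of $G\ge0$, $\rho$ has derivative $f-e^{-G}\in[-1,1]$. So
$\rho(x,t)$ is within $Ce^{Ct-c\ell}$ in $L^2$ of a function of the
points over the ball. It is then equally close to its conditional
expectation given those points.

Apply this at $x$ and at $y$, with $\ell=|x-y|/2$. The two balls are
disjoint, so the two conditional expectations are independent. Together
with Lemma \ref{l2} we obtain
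\[
|\Cov(\rho(x,t),\rho(y,t'))|\le
\min\big\{n^{-q/2}w(t)w(t'),\ Ce^{C(t+t')-c|x-y|}\big\}.
\]
Use the first bound for $|x-y|\le C_1(1+t+t'+\ln n)$ and the second
elsewhere. If $C_1$ is large enough, the integral over $y$ in the
second region is at most $Cn^{-2}e^{-t-t'}$. Integration over $x$, $y$,
$t$ and $t'$ gives
\[
\Var Q\le CVn^{2-q/2}(1+\ln n)^3 .
\]
Since $(q-2)/4>\delta$, this implies (\ref{VQ}). Theorem \ref{t1} is
now proved in full.

Thus, for large $n$, the relative dispersion in the diffusion regime is
below $0.45$ however many diffusion volumes the system contains. The
value close to $1$ proposed in Section 3 of \cite{source} does not hold
in this range. The reason is conservation of substance. The linear
response of the total number depends on a profile only through its
integral $K(t)$, and diffusion does not change this integral.

\section{Appendix}

\subsection{The shift of the mean number}

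Here we consider case (H), where $R=R(t,s)$ and $\E N-nA\to b$.

\begin{theorem}\label{t3}
For every $\alpha\ge1$ we have $0<b<1$. For $\alpha=1$, $b=1/3$. In the
free molecular regime, $0.25<b<0.35$.
\end{theorem}

\begin{proof}
\emph{Positivity of $R$.} Fix $s>0$ and put
\[
y(t)=\frac1{f(t)}\Big(1-\int_s^tf(u)R(u,s)\,du\Big).
\]
Integration by parts in (\ref{R}) gives
$R(t,s)=\int_s^tK'(t-u)f(u)y(u)\,du$. Since $y'=g'y-R$,
\[
y'(t)=y(t)\int_0^sK'(t-u)f(u)\,du
+\int_s^tK'(t-u)f(u)\big(y(t)-y(u)\big)\,du .
\]
We have $y(s)>0$ and $y'(s)>0$. At a first zero of $y'$ the right side
would be positive. So $y$ stays positive, and by (\ref{R})
\begin{equation}\label{RK}
0<R(t,s)\le K(t-s),\qquad t>s .
\end{equation}
In particular $b>0$.

\emph{The general bound.} Since $k(0)=1$, the measure
$d\nu=K\mu\,dt$ is a probability measure. By (\ref{RK}), $v<Kg$ for
$t>0$, so
\begin{equation}\label{bnu}
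2b=\int\frac vK\,d\nu<\int g\,d\nu .
\end{equation}
Let $F(t)=\int_0^tf$, with $F=0$ for $t\le0$. With respect to the
probability measure $gg'e^{-g}dt$, the measure $\nu$ has density
$(K/g)(h/F)(F/g')$. Each factor is nonincreasing:
\begin{itemize}
\item $g/K=\int_0^t(1-s/t)^\alpha f(s)\,ds$ increases.
\item Since $K'(t-r)\ge K'(t-s)$ for $r\le s$, (\ref{bal}) gives
$fh\ge Fh'$.
\item $g'/F=\int_{[0,\infty)}\big(F(t-a)/F(t)\big)\,dK'(a)$, and the
integrand is nondecreasing in $t$ because $f/F$ decreases.
\end{itemize}
As $g$ increases, Chebyshev's inequality for monotone functions gives
$\int g\,d\nu\le\int g^2g'e^{-g}dt=2$. Hence $b<1$.

\emph{The case $\alpha=1$.} Here $g=2\ln\cosh t$ and $A=1$. Also
$G'=2N_t/n$, where $N_t$ is the number of births before $t$. Every
realization satisfies $\int G'e^{-G}dt=1$. Therefore
\[
\E N(N-1)=2\,\E\int N_t\,ne^{-G}dt=n^2 .
\]
Insert $\E N=n+b+o(1)$ and $\Var N=n/3+o(n)$. This gives $b=1/3$.

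\emph{The case $\alpha=3$.} Put $a=t-s$. By (\ref{R}) and (\ref{RK}),
\[
R(t,s)\ge K(a)-\int_0^aK(a-u)K(u)\,du=K(a)(1-a^4/35).
\]
Use also $R^2\ge2RK(a)-K(a)^2$ and $1-s^4\le f(s)\le1$. Then
\[
K(a)^2\big(1-s^4-\tfrac2{35}a^4\big)\le f(s)R(t,s)^2\le K(a)^2 .
\]
Integration over $s$ gives, with $z=t^4$,
\begin{equation}\label{vz}
\tfrac47\big(z-\tfrac{13}{330}z^2\big)\le v/K\le\tfrac47z .
\end{equation}
Now $d\nu=he^{z-g}\,e^{-z}dz$. Both $h$ and
$z-g=\int_0^tK(t-s)(1-f(s))\,ds$ increase, so $\int z\,d\nu\ge1$.

Since $g/K$ increases, $g(ut)\le u^3g(t)$ for $u\le1$. Jensen's
inequality then gives
\[
g(t)=z\int_0^14(1-u)^3e^{-g(ut)}du\ge ze^{-g(t)/35}.
\]
So $z\le ge^{g/35}$, and for $j=2,3$
\[
\int z^{j-1}d\nu\le\int z^{j-1}e^{-g}dz
=\frac1j\int z^je^{-g}dg\le(j-1)!\,(1-j/35)^{-j-1}.
\]
By (\ref{bnu}) and (\ref{vz}),
\[
0.25<\frac27\Big(1-\frac{13}{165}\Big(\frac{35}{32}\Big)^4\Big)
\le b\le\frac27\Big(\frac{35}{33}\Big)^3<0.35 .\qedhere
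\]
\end{proof}

For the free molecular regime, the coefficients $311/3024$ and
$-37/126$ were obtained in \cite{source}, and the estimates $2$, $8/9$
and $1/3.6$ in \cite{mean}. Only the last lies in the proved interval.

\subsection{Conclusions}

The relative dispersion in decay is given by (\ref{psi}), which
contains no boundary between cycles and no adjustable parameter.
Theorem \ref{t2} fixes it within one percent in both physical regimes,
and Theorem \ref{t1} shows that it survives the growth of the volumes
of interaction. The mean number always exceeds the value given by TAC.
For homogeneous consumption the limiting excess is less than one
droplet.

These results concern the model (\ref{model}), in which the growth law
is prescribed and the profiles are added linearly. When a diffusion
volume contains only a few droplets, inequality (\ref{sign}) remains
valid for $n\ge1$, but the dispersion is not determined here.

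\end{document}
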